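\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Counting the Rejects: A Short Derivation of the Cardinalities and Encoding-Decoding Rules of LOCO Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constrained code keeps error-prone patterns out of stored or transmitted data. Lexicographically-ordered constrained (LOCO) codes do so through a rule that gives the index of a codeword as a sum of cardinalities. Hareedy, Dabak, and Calderbank proposed a method for finding this rule from any finite set of forbidden patterns, and they used it to obtain seven theorems on four codes for two-dimensional magnetic recording (TDMR). For each code, their derivation needs a partition into groups, a list of special cases, a count for every case, and a merging step. In this paper, we replace these by one counting identity, which gives the index for every finite set of forbidden patterns. One calculation then covers the four TDMR codes, and all seven theorems follow by substitution, exactly as stated. We also show by counterexample that the general form of the rule, in which only code cardinalities appear, cannot hold for all constraints, and we prove a corrected form that does.
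\end{abstract}

\section{Introduction}\label{sec_intro}

The study of sequences that avoid given patterns goes back to Shannon, who defined and computed their capacity in 1948 \cite{shannon}. In 1970, Tang and Bahl encoded run-length-limited (RLL) sequences by their positions in a lexicographic list \cite{tang_bahl}. Three years later, Cover showed that such a position can be computed in any set of words, provided one can count the words having a given prefix \cite{cover}. The work in designing a code lies in finding these prefix counts.

In 2019, Hareedy and Calderbank introduced LOCO codes, whose prefix counts are expressed through the cardinalities of shorter codes \cite{loco}. Hareedy, Dabak, and Calderbank then gave a six-step method for an arbitrary finite set of forbidden patterns \cite{hdc}. It remains in use, for example in recent codes for memristor arrays \cite{resloco}. The main result of \cite{hdc} has two parts. The first is the general form of the cardinality recursion and of the encoding-decoding rule, which is described in Section~II of that paper as the outcome of a procedure. The second consists of its Theorems~1--7, which give explicit recursions and rules for the optimal square (OS), optimal plus (OP), near-optimal square (NS), and near-optimal plus (NP) LOCO codes.

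Two other lines of work are close to ours. In the first, prefix counts are attached to states. Lecomte and Rigo compute the index in a regular language from the numbers of words accepted at the states of an automaton \cite{lecomte_rigo}, and Ryabko computes prefix counts of constrained codes by dynamic programming \cite{ryabko}. The second line finds cardinalities from the overlaps of patterns. Guibas and Odlyzko do this by locating the first occurrence of a pattern \cite{guibas_odlyzko}, and Shen, Shangguan, Lin, and Ge apply the related Goulden--Jackson cluster method to constrained codes \cite{shen}.

In this paper, we take the first-occurrence argument of \cite{guibas_odlyzko}, read from right to left, and apply it to the prefixes of a codeword as well as to the forbidden patterns. The argument itself and equations (\ref{eqn_card}) and (\ref{eqn_pat}) below are due to Guibas and Odlyzko, and the decomposition of the index by the first differing position is due to Cover. Our contribution is to combine them into the rule (\ref{eqn_rule}), which removes the case analysis of \cite{hdc}. We prove Theorems~1--7 of \cite{hdc} in full. We do not prove the general form in \cite[Section~II]{hdc} literally, because it is false for some constraints. We show this and prove a corrected version. No result of the cited papers is assumed.

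Section~\ref{sec_gen} derives the general rule, and Section~\ref{sec_tdmr} deduces the seven theorems. Section~\ref{sec_scope}, which these proofs do not use, contains the counterexamples and the correction. Section~\ref{sec_conc} summarizes the results.

\section{Steps of the Derivation}\label{sec_gen}

\textbf{The derivation has two steps:}
\begin{enumerate}
\item \textit{Count the words with a given prefix by subtracting rejects.}
\item \textit{Take that prefix to be a symbol, a forbidden pattern, or a word that branches off a codeword.}
\end{enumerate}

Only the order of the symbols matters. We therefore write the GF$(q)$ symbols $0,1,\alpha,\dots,\alpha^{q-2}$ of \cite{hdc} as their levels $0,1,2,\dots,q-1$. Let $\mathcal{T}$ be a finite set of non-empty words, called patterns, and let $p$ be their maximum length. A word is \textit{admissible} if no block of consecutive symbols in it is a pattern. A word counts as a prefix and as a suffix of itself.

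\begin{definition}\label{def_loco}
The LOCO code of length $m$ is the lexicographically-ordered list of all admissible words of length $m$. Its cardinality is $N(m)$, with $N(0)=1$. The index $g(\mathbf{c})$ of a codeword $\mathbf{c}=a_{m-1}\dots a_1a_0$ is the number of codewords that precede it.
\end{definition}

\begin{definition}\label{def_reject}
A reject is an inadmissible word that becomes admissible when its left-most symbol is deleted. We write $R_{\mathbf{s}}(n)$ for the number of rejects, and $N_{\mathbf{s}}(n)$ for the number of admissible words, that have length $n$ and prefix $\mathbf{s}$.
\end{definition}

Observe that every reject starts with a pattern.\vspace{0.5em}

\textbf{Step~1) The Identity:} For every word $\mathbf{w}$ and every $n\ge0$,
\begin{equation}\label{eqn_key}
N_{\mathbf{w}}(n+|\mathbf{w}|)=N(n)-\sum_{\mathbf{s}}R_{\mathbf{s}}(n+|\mathbf{s}|),
\end{equation}
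where $\mathbf{s}$ runs over the non-empty suffixes of $\mathbf{w}$.

To prove this, take an admissible word $\mathbf{u}$ of length $n$ and extend it leftward to $\mathbf{wu}$, one symbol at a time. Either $\mathbf{wu}$ is admissible, or exactly one of the words $\mathbf{su}$ met on the way is a reject, namely the first inadmissible one. Conversely, if $\mathbf{wu}$ is admissible or $\mathbf{su}$ is a reject, then $\mathbf{u}$ is admissible. Sorting the $N(n)$ words $\mathbf{u}$ by their outcome gives (\ref{eqn_key}).\vspace{0.5em}

\textbf{Step~2) Three Substitutions:} Theorem~\ref{thm_gen} gives both the cardinalities and the rule.

\begin{theorem}\label{thm_gen}
For every finite $\mathcal{T}$ and every $n\ge0$,
\begin{align}
N(n+1)&=qN(n)-\sum_{x=0}^{q-1}R_x(n+1),\label{eqn_card}\\
N(n)&=\sum_{\mathbf{s}\textup{ a non-empty suffix of }\mathbf{t}}R_{\mathbf{s}}(n+|\mathbf{s}|)\qquad\text{for each }\mathbf{t}\in\mathcal{T}.\label{eqn_pat}
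\end{align}
The index of a codeword is $g(\mathbf{c})=\sum_{i=0}^{m-1}g_i$, where
\begin{equation}\label{eqn_rule}
g_i=a_iN(i)-\sum_{j=0}^{m-1-i}\ \sum_{b<a_i}R_{a_{i+j}\dots a_{i+1}b}(i+1+j).
\end{equation}
For $j=0$, the subscript is just $b$. A term of the double sum is zero unless its subscript is a prefix of a pattern. In particular, only $j<p$ matters.
\end{theorem}

\begin{IEEEproof}
Summing (\ref{eqn_key}) over the $q$ words of length one gives (\ref{eqn_card}). Taking $\mathbf{w}=\mathbf{t}$ makes the left-hand side zero and gives (\ref{eqn_pat}).

A codeword that precedes $\mathbf{c}$ starts with $a_{m-1}\dots a_{i+1}b$ for a unique position $i$ and a unique $b<a_i$. Taking this prefix as $\mathbf{w}$ in (\ref{eqn_key}), with $n=i$, and summing over $b$ gives (\ref{eqn_rule}). Finally, a reject counted in (\ref{eqn_rule}) starts with a pattern. That pattern cannot lie inside the admissible word $a_{i+j}\dots a_{i+1}$, so it has $a_{i+j}\dots a_{i+1}b$ as a prefix.
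\end{IEEEproof}

\begin{example}
For the binary $(d,\infty)$ RLL constraint, $\mathcal{T}=\{1\mathbf{0}^j1 : 0\le j<d\}$. A non-zero term of the double sum needs $a_i=1$ and a subscript $1\mathbf{0}^j$ with $1\le j<d$. But then $\mathbf{c}$ contains the pattern $1\mathbf{0}^{j-1}1$. Hence $g(\mathbf{c})=\sum_i a_iN(i)$, which is the rule of \cite{tang_bahl}.
\end{example}

\begin{remark}
The proof shows that $g_i$ counts the codewords that agree with $\mathbf{c}$ to the left of position $i$ and are smaller at position $i$. This is the symbol contribution of \cite{hdc}, so the encoding and decoding algorithms given there apply unchanged.
\end{remark}

\section{The Four Constrained Codes for TDMR}\label{sec_tdmr}

In all four codes, the patterns have length three and their first symbol determines their second. That is,
\begin{equation}\label{eqn_iso}
\mathcal{T}=\{x\,\tau(x)\,b : x\in S,\ b\in F(x)\},
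\end{equation}
where $S$ is a set of $k$ symbols, each $\tau(x)$ is a symbol, and each $F(x)$ is a subset of $S$ of size $r$. Moreover, one of the following holds:
\begin{itemize}
\item \textit{Square type} ($\epsilon=0$): $\tau(x)\notin S$ for all $x\in S$.
\item \textit{Plus type} ($\epsilon=1$): $\tau(x)\in S$ and $\tau(\tau(x))\in F(x)$ for all $x\in S$.
\end{itemize}
Table~\ref{table_codes} lists the codes. For the square codes, $F(x)=\{x\}$. For the plus codes, the alphabet is split into two classes $A$ and $B$, and $F(x)$ is the class of $x$. A set written inside a word stands for any of its symbols.

\begin{table}[h]
\caption{The Forbidden Patterns and Parameters of the Four Codes in \cite{hdc}}
\label{table_codes}
\centering
\begin{tabular}{|c|c|l|c|c|c|}
\hline
Code & $q$ & Forbidden patterns & $k$ & $r$ & $\epsilon$\\
\hline
OS-LOCO & $8$ & $020$, $757$ & $2$ & $1$ & $0$\\
NS-LOCO & $4$ & $303$ & $1$ & $1$ & $0$\\
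OP-LOCO & $8$ & $A2A$, $B5B$, with $A=\{0,1,4,5\}$, $B=\{2,3,6,7\}$ & $8$ & $4$ & $1$\\
NP-LOCO & $4$ & $A3A$, $B0B$, with $A=\{0,1\}$, $B=\{2,3\}$ & $4$ & $2$ & $1$\\
\hline
\end{tabular}
\end{table}

We attach three numbers to position $i$ of a codeword. A condition that involves a position beyond $m-1$ is false.
\begin{itemize}
\item $\sigma_i$ is the number of symbols of $S$ below $a_i$.
\item $\phi_i$ is the number of symbols of $F(a_{i+2})$ below $a_i$ if $a_{i+2}\in S$ and $a_{i+1}=\tau(a_{i+2})$. Otherwise, $\phi_i=0$.
\item $\eta_i=1$ if $a_{i+1}\in S$, $\tau(a_{i+1})<a_i$, and $\phi_i=0$. Otherwise, $\eta_i=0$.
\end{itemize}

\begin{theorem}\label{thm_tdmr}
Let $\mathcal{T}$ be of either type, and set $R(n)\triangleq\frac1k\left(qN(n-1)-N(n)\right)$ for $n\ge1$. Then,
\begin{align}
N(m)&=(q-\epsilon)N(m-1)+(\epsilon q-r)N(m-2)+r(q-k)N(m-3),\quad m\ge3,\label{eqn_tcard}\\
g_i&=(a_i-\phi_i)N(i)-(\sigma_i-\phi_i)R(i+1)-\eta_iR(i+2).\label{eqn_trule}
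\end{align}
\end{theorem}

\begin{IEEEproof}
A reject starts with a pattern. Thus, $R_x=0$ for $x\notin S$, while $R_{xb}$ equals $R_x$ if $x\in S$ and $b=\tau(x)$, and is zero otherwise. For $x\in S$ and $b\in F(x)$, equation (\ref{eqn_pat}) reads
\begin{equation}\label{eqn_one}
R_{x\tau(x)b}(n+3)+R_{\tau(x)b}(n+2)=N(n)-R_b(n+1).
\end{equation}
For $b\notin F(x)$, both terms on the left are zero, in either type. Summing over $b$ therefore gives
\[
R_x(n+3)+\epsilon R_{\tau(x)}(n+2)=rN(n)-\sum_{b\in F(x)}R_b(n+1).
\]
Since $R_x(1)=R_x(2)=0$, induction on the length shows that $R_x$ is the same for all $x\in S$. By (\ref{eqn_card}), it equals $R$. The last display becomes $R(n+3)+\epsilon R(n+2)+rR(n+1)=rN(n)$, and inserting the definition of $R$ gives (\ref{eqn_tcard}).

In (\ref{eqn_rule}), the terms with $j=0$ add up to $\sigma_iR(i+1)$. If $\phi_i=0$, the terms with $j=2$ vanish, and those with $j=1$ add up to $\eta_iR(i+2)$. If $\phi_i>0$, then for each $b<a_i$ the terms with $j=2$ and $j=1$ form the left-hand side of (\ref{eqn_one}), with $x=a_{i+2}$ and $n=i$. They add up to $\phi_i\left(N(i)-R(i+1)\right)$. In both cases, we get (\ref{eqn_trule}).
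\end{IEEEproof}

It remains to substitute the parameters. We state each result in the variables of \cite{hdc}. The bracket $[P]$ is $1$ if $P$ is true and $0$ otherwise. Note that $N(1)=q$ and $N(2)=q^2$ for all four codes.

\subsection{Square LOCO Codes}

With $d\triangleq q-k$, the recursion (\ref{eqn_tcard}) is
\begin{equation}\label{eqn_sqcard}
N(m)=qN(m-1)-N(m-2)+dN(m-3).
\end{equation}
Setting $N(-1)\triangleq1/d$ and $N(-2)\triangleq1/d^2$ makes it valid for $m=2$ and $m=1$ too. For $(q,d)=(8,6)$, this is \cite[Theorem~1]{hdc}, and for $(q,d)=(4,3)$, it is the NS-LOCO recursion. It also shows that
\begin{equation}\label{eqn_sqr}
kR(n)=N(n-2)-dN(n-3),\quad n\ge1.
\end{equation}

\textbf{OS-LOCO codes:} The variables of \cite{hdc} are
\[
\theta_i=[a_i>0],\qquad y_{i,1}=[a_{i+2}a_{i+1}=02,\ a_i>0],\qquad y_{i,2}=\big[a_{i+1}a_i\in0\{3,\dots,7\}\cup7\{6,7\}\big].
\]
These are $\sigma_i$, $\phi_i$, and $\eta_i$, respectively. Thus, (\ref{eqn_trule}) and (\ref{eqn_sqr}) give
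\begin{align*}
g_i&=(a_i-y_{i,1})N(i)-(\theta_i-y_{i,1})\left(\tfrac12N(i-1)-3N(i-2)\right)-y_{i,2}\left(\tfrac12N(i)-3N(i-1)\right)\\
&=\left(a_i-y_{i,1}-\tfrac12y_{i,2}\right)N(i)+\theta_i(1-y_{i,1})\left(\left(3y_{i,2}-\tfrac12\right)N(i-1)+3N(i-2)\right).
\end{align*}
The second equality holds because $\theta_i-y_{i,1}=\theta_i(1-y_{i,1})$, and this number is $1$ whenever $y_{i,2}=1$. This is \cite[Theorem~2]{hdc}.

\textbf{NS-LOCO codes:} No symbol exceeds $3$, so $\sigma_i=\phi_i=0$, and $\eta_i$ is the variable $y_{i,1}=[a_{i+1}=3,\ a_i>0]$. Thus,
\[
g_i=(a_i-y_{i,1})N(i)+3y_{i,1}N(i-1),
\]
which is \cite[Theorem~5]{hdc}.

\subsection{Plus LOCO Codes}

Here, $k=q=2r$ and $\sigma_i=a_i$. Theorem~\ref{thm_tdmr} becomes
\begin{align}
N(m)&=(q-1)N(m-1)+\tfrac q2N(m-2),\quad m\ge3,\label{eqn_plcard}\\
g_i&=\tfrac1q(a_i-\phi_i)N(i+1)-\eta_i\left(N(i+1)-\tfrac1qN(i+2)\right).\nonumber
\end{align}
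Neither formula involves $N(0)$. In this subsection only, we may therefore adopt the convention $N(0)\triangleq2$ of \cite{hdc}, which makes (\ref{eqn_plcard}) valid for $m=2$. Taking $q=8$ and $q=4$ gives \cite[Theorems~3 and~6]{hdc}. Eliminating $N(i+2)$ by (\ref{eqn_plcard}) gives
\begin{equation}\label{eqn_plrule}
g_i=\tfrac1q(a_i-\phi_i-\eta_i)N(i+1)+\tfrac12\eta_iN(i).
\end{equation}

\textbf{OP-LOCO codes:} The variables of \cite{hdc} are
\begin{gather*}
y_{i,1}=\big[a_{i+2}a_{i+1}a_i\in A2\{2,3\}\cup B5\{4,5\}\big],\qquad y_{i,2}=\big[a_{i+2}a_{i+1}a_i\in A2\{6,7\}\big],\\
y_{i,3}=\big[a_{i+1}a_i\in A\{3,\dots,7\}\cup B\{6,7\},\ y_{i,1}=y_{i,2}=0\big].
\end{gather*}
After $A2$, the allowed symbols $2,3,6,7$ have $\phi_i=2,2,4,4$. After $B5$, the allowed symbols $0,1,4,5$ have $\phi_i=0,0,2,2$. Hence $\phi_i=2y_{i,1}+4y_{i,2}$ and $\eta_i=y_{i,3}$, and (\ref{eqn_plrule}) is \cite[Theorem~4]{hdc}:
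\[
g_i=\tfrac18(a_i-2y_{i,1}-4y_{i,2}-y_{i,3})N(i+1)+\tfrac12y_{i,3}N(i).
\]

\textbf{NP-LOCO codes:} The variables are $y_{i,1}=[a_{i+2}a_{i+1}a_i\in A3B]$ and $y_{i,2}=[a_{i+1}\in B,\ a_i>0,\ y_{i,1}=0]$. The allowed symbols have $\phi_i=2$ after $A3$ and $\phi_i=0$ after $B0$. Hence $\phi_i=2y_{i,1}$ and $\eta_i=y_{i,2}$, and (\ref{eqn_plrule}) is \cite[Theorem~7]{hdc}:
\[
g_i=\tfrac14(a_i-2y_{i,1}-y_{i,2})N(i+1)+\tfrac12y_{i,2}N(i).
\]

All seven theorems are now proved. The derivation compares with earlier ones as follows:
\begin{enumerate}
\item In \cite{hdc}, each of the four codes has its own group structure, and there are fifteen cases in total to count and merge. Here, the four codes share the identity (\ref{eqn_key}) and the proof of Theorem~\ref{thm_tdmr}. The merging variables of \cite{hdc} turn out to encode the three numbers $\sigma_i$, $\phi_i$, and $\eta_i$.
\item The methods of \cite{lecomte_rigo} and \cite{ryabko} apply to more general constraints, but they give the index through one count per state. To reach the rules above, one must still set up the states and solve for their counts in terms of $N$. Theorem~\ref{thm_gen} uses no states, and its terms are read directly from the patterns.
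\item The formulae of \cite{guibas_odlyzko} and \cite{shen} give cardinalities, but not indices.
\end{enumerate}

\section{Scope of the General Rule}\label{sec_scope}

In \cite[Section~II]{hdc}, the outcome of the method for an arbitrary $\mathcal{T}$ is described as
\begin{equation}\label{eqn_form}
N(m)=\sum_{\ell=1}^{p}\zeta_\ell N(m-\ell),\qquad g(\mathbf{c})=\sum_i\sum_{\ell=0}^{p}f_{i,\ell}\,N(i+1-\ell).
\end{equation}
The $\zeta_\ell$ are constants. The coefficients $f_{i,\ell}$ are \textit{local}: they depend only on $\ell$ and the window $a_{i+p-1}\dots a_i$, where positions beyond $m-1$ hold a blank. Each half of (\ref{eqn_form}) can fail.

\begin{example}\label{ex_depth}
Let $q=3$ and $\mathcal{T}=\{01,12\}$, so $p=2$. By (\ref{eqn_pat}), $R_{12}(n+2)=N(n)$ and $R_{01}(n+2)=N(n)-R_{12}(n+1)$. Then, (\ref{eqn_card}) gives
\[
\sum_{n\ge0}N(n)z^n=\frac1{1-3z+2z^2-z^3}.
\]
If a recursion of depth two held for all large $m$, the product of this series with $1-\zeta_1z-\zeta_2z^2$ would be a polynomial. A cubic would then divide a non-zero polynomial of degree at most two, which is impossible.
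\end{example}

\begin{example}\label{ex_rule}
Let $q=4$ and $\mathcal{T}=\{01,02,20,33\}$. Every symbol has exactly one forbidden left neighbor, so $N(m)=4\cdot3^{m-1}$ for $m\ge1$. The numbers of admissible words starting with $3$ and with $0$ satisfy $N_3(m)=N(m-1)-N_3(m-1)$ and $N_0(m)=N_0(m-1)+N_3(m-1)$, and both equal $1$ at $m=1$. Thus, $N_3(m)=3^{m-1}$ and $N_0(m)=(3^{m-1}+1)/2$. The all-ones codeword has index
\[
g(\mathbf{1}^m)=\sum_{n=1}^mN_0(n)=\frac{3^m-1}4+\frac m2.
\]
On this codeword, local coefficients are independent of $i$, except at a bounded number of left-most positions, where they depend only on $m-i$. The sum in (\ref{eqn_form}) therefore equals $\beta3^m+\gamma$ for all large $m$, with constants $\beta$ and $\gamma$. It cannot produce the term $m/2$. This remains true for any fixed window and depth, and for any values assigned to $N(n)$ at $n\le0$.
\end{example}

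So the depth must be allowed to exceed $p$, and the rule must be allowed to use a sequence other than $N$. These two changes suffice. From now on, assume that no pattern contains another, since discarding the longer one does not change the code. Each reject then starts with exactly one pattern, and every subscript $\mathbf{s}$ in Theorem~\ref{thm_gen} satisfies
\begin{equation}\label{eqn_split}
R_{\mathbf{s}}=\sum_{\mathbf{t}\in\mathcal{T}\text{ with prefix }\mathbf{s}}R_{\mathbf{t}},
\end{equation}
because no proper prefix of such an $\mathbf{s}$ is a pattern.

\begin{theorem}\label{thm_fix}
Let $L=1+\sum_{\mathbf{t}\in\mathcal{T}}(|\mathbf{t}|-1)$. There are integers $\zeta_1,\dots,\zeta_L$ and local integer coefficients $f_{i,\ell}$ such that
\[
N(m)=\sum_{\ell=1}^L\zeta_\ell N(m-\ell)\ \text{ for }m\ge L,\qquad g_i=\sum_{\ell=1}^Lf_{i,\ell}\,U(i+1-\ell)\ \text{ for all }i,
\]
where $U(n)=0$ for $n<0$, $U(0)=1$, and $U(n)=\sum_{\ell=1}^L\zeta_\ell U(n-\ell)$ for $n\ge1$.
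\end{theorem}

\begin{IEEEproof}
As in \cite{guibas_odlyzko}, let $X=\sum_nN(n)z^n$ and $Y_{\mathbf{t}}=\sum_nR_{\mathbf{t}}(n)z^n$. By (\ref{eqn_split}), equations (\ref{eqn_card}) and (\ref{eqn_pat}) become
\[
(1-qz)X+\sum_{\mathbf{t}}Y_{\mathbf{t}}=1,\qquad -z^{|\mathbf{t}|}X+\sum_{\mathbf{t}'}C_{\mathbf{t},\mathbf{t}'}Y_{\mathbf{t}'}=0\quad(\mathbf{t}\in\mathcal{T}).
\]
Here, $C_{\mathbf{t},\mathbf{t}'}$ is the sum of $z^{|\mathbf{t}|-|\mathbf{s}|}$ over the non-empty suffixes $\mathbf{s}$ of $\mathbf{t}$ that are prefixes of $\mathbf{t}'$. The matrix $C$ is the identity at $z=0$, so the determinant $\Delta$ of the system has $\Delta(0)=1$. Row $\mathbf{t}$ of $C$ has degree at most $|\mathbf{t}|-1$. By Cramer's rule, $\Delta X$ and $\Delta Y_{\mathbf{t}}$ are integer polynomials of degrees at most $L-1$ and $L$, respectively. The first equation then gives $\deg\Delta\le L$.

Write $\Delta=1-\sum_\ell\zeta_\ell z^\ell$, so that $1/\Delta=\sum_nU(n)z^n$. The bound on the degree of $\Delta X$ gives the recursion, and it makes $N(i)$ a fixed integer combination of $U(i),\dots,U(i+1-L)$. Since $z^{|\mathbf{t}|}$ divides $\Delta Y_{\mathbf{t}}$, the same is true of $R_{\mathbf{t}}(i+1+j)$ for $0\le j<|\mathbf{t}|$. Substituting in (\ref{eqn_rule}) through (\ref{eqn_split}) gives the rule.
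\end{IEEEproof}

Example~\ref{ex_depth} has $L=3$, so the depth $L$ is sometimes needed.

\begin{remark}
The rule also has a shorter form that looks ahead. Write $\mathbf{t}\prec\mathbf{w}$ if the two words, aligned at the left, differ at some common position and $\mathbf{t}$ is smaller at the first such position. Using (\ref{eqn_split}) and collecting the terms of (\ref{eqn_rule}) by $h=i+j$ gives
\[
g(\mathbf{c})=\sum_{h=0}^{m-1}\Big(a_hN(h)-\sum_{\mathbf{t}\in\mathcal{T},\ \mathbf{t}\prec a_h\dots a_0}R_{\mathbf{t}}(h+1)\Big).
\]
If all the $R_{\mathbf{t}}$ coincide, then $R_{\mathbf{t}}(h+1)=(qN(h)-N(h+1))/|\mathcal{T}|$ by (\ref{eqn_card}), and two code cardinalities per position are enough. This covers OS-LOCO codes and every single pattern of any length. For the OS-LOCO codeword $02765$, we have $N(3)=510$ and $R(3),R(4),R(5)=1,8,63$. The formula gives $(2\cdot510+7\cdot64+6\cdot8+5)-(63+8+2\cdot1)=1448$, in agreement with \cite[Example~3]{hdc}.
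\end{remark}

\section{Conclusion}\label{sec_conc}

We derived the cardinalities and the encoding-decoding rule of any LOCO code from one identity, which records where a word first becomes inadmissible as it grows to the left. The seven theorems of \cite{hdc} on TDMR codes are instances of one recursion and one rule that follow from this identity. For an arbitrary constraint, code cardinalities alone may not express the index with local coefficients, but one integer sequence obeying the same recursion always does.

\end{document}
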